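\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks

\title{Bounds on the valence probability of the kaon from its
electromagnetic current and weak decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The probability $\eta$ of the valence component of the kaon is studied in
light-front constituent quark models, for all covariant $\gamma^5$ vertices
with a positive spectral weight. The non-valence part of the charge is
obtained exactly and shown to be positive. This gives $2/5<\eta<1$ whenever
the meson and the quarks are stable, and $\eta\ge 3/5$ in the chiral limit.
These bounds are optimal. For quark masses of 220 and 419~MeV, every such
vertex with singularities at or above 946~MeV has $\eta>0.7$, with no input
from the weak decay. The decay constant gives an optimal upper bound on
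$\eta$, but does not determine it. The bounds also apply to a dynamical model
with weak one-gluon exchange and a separable interaction.
\end{abstract}

\section{INTRODUCTION}

On the light front, the weak decay constant of the kaon depends only on its
quark-antiquark (valence) component, while its charge is shared by all Fock
components. The valence probability $\eta$ connects the two. Pereira, de Melo,
Frederico and Tomio~\cite{PMFT} showed, with a one-pole vertex, that the plus
and minus components of the electromagnetic (e.m.) current give the same kaon
form factor when the pair terms~\cite{MNF} are included. With a separate,
QCD-inspired wave function, they inferred $\eta\approx0.8$ from the measured
decay constant.

In covariant calculations $\eta$ has been obtained one model at a time. A
symmetric two-pole vertex gives about $0.77$ for the pion~\cite{MFPS} and
$0.71$ for the kaon~\cite{Yab}. Numerical solutions of the ladder
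Bethe-Salpeter equation give $\eta$ for scalar constituents~\cite{FSV} and
for the pion, where it is about $0.7$~\cite{dePaula}. The exact value $9/14$
is known for the massless ground state of the Wick-Cutkosky model~\cite{HK}.
Upper limits based on assumptions about the shape of the pion wave function
are discussed in~\cite{Rad}. We know of no two-sided bound for a class of
covariant vertices. Even $\eta\le1$ is not automatic, since a model vertex
does not come with a positive Fock space, and values above one have been
reported for the kaon in dense matter~\cite{Yab}. Here we leave the vertex
arbitrary, except for the positivity of its Nakanishi weight~\cite{Nak}.

In section 2 we compute the non-valence part of the charge and derive the
optimal bounds on $\eta$. In section 3 we improve the lower bound for the kaon
parameters of~\cite{PMFT}. Section 4 deals with the weak decay constant, and
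section 5 with a QCD inspired kernel. The conclusions are in section 6.

\section{ELECTROMAGNETIC CURRENT AND VALENCE PROBABILITY}

The quark has mass $m_1>0$ and momentum $k$, and the antiquark has mass
$m_2>0$ and momentum $P-k$, with $P^2=M^2$. We assume that neither the meson
nor a quark can decay:
\begin{equation}
|m_1-m_2|\le M<m_1+m_2 . \label{stab}
\end{equation}
(The values $\eta>1$ of~\cite{Yab} occur at densities where (\ref{stab})
fails.) We write $D_1=m_1^2-k^2-i0$, $D_2=m_2^2-(P-k)^2-i0$, $x=k^+/P^+$ and
$\bar x=1-x$, with the same meaning of the bar for other variables. With
$\tilde M^2=M^2-(m_1-m_2)^2\ge0$, we define
\begin{align}
&\kappa^2(x)=\bar x m_1^2+xm_2^2-x\bar xM^2,\qquad A(x)=\bar xm_1+xm_2,
\nonumber\\
&c(x)=A^2-\kappa^2=x\bar x\tilde M^2,\qquad
K=k_\perp^2+\kappa^2=x\bar x\,(M_0^2-M^2),
\end{align}
where $M_0$ is the free two-quark mass. The minimum $\kappa_0^2$ of $\kappa^2$
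on $[0,1]$ is positive. The vertex is $\gamma^5\Lambda$, with
\begin{equation}
\Lambda=\int\frac{d\sigma(\alpha,\gamma)}{R_{\alpha,\gamma}},\qquad
R_{\alpha,\gamma}=\bar\alpha D_1+\alpha D_2+\gamma
=\kappa^2(\alpha)+\gamma-(k-\alpha P)^2-i0 . \label{vertex}
\end{equation}
We call the vertex \emph{positive} if $\sigma$ is a non-zero positive measure
on $0\le\alpha\le1$, $\gamma\ge0$, with
$\int d\sigma\,\ln(2+\gamma)/(1+\gamma)<\infty$ (in GeV units). The last
condition makes the decay constant finite. The vertex of~\cite{PMFT,MNF} is a
single pole with $\alpha=0$ or $1$, and that of~\cite{MFPS,Yab} is the sum of
these two poles. From now on all vertices are positive.

In the impulse approximation, the $J^+$ component of the current gives the
charge $(N_c/8\pi^2)(e_1N_1+e_2N_2)$. After the trace is taken,
\begin{equation}
N_2=\int\frac{d^4k}{i\pi^2}\,\Lambda^2\,
\frac{\bar x(\tilde M^2+D_1)+D_2}{D_1D_2^2},\qquad
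N_1=[\,1\leftrightarrow2,\ x\leftrightarrow\bar x\ \ \mbox{in}\ N_2\,].
\label{N2}
\end{equation}
We normalize the state with $N=(N_1+N_2)/2$. This is the charge normalization
whenever $N_1=N_2$, as required for a neutral $K^0$, but we shall not need
that equality.

There is no pair term in (\ref{N2}). After the denominators are combined with
Feynman parameters, $x$ becomes a weighted mean of their values of $\alpha$
($0$ for $D_1$ and $1$ for $D_2$). Its distribution on $[0,1]$ is continuous
unless all these values coincide. This can happen only in the term
$\bar x\Lambda^2/D_2^2$, at $x=1$, where the factor $\bar x$ vanishes. We may
therefore integrate over $k^-$ at fixed $0<x<1$. In terms of
$U=\bar xD_1/K$ and $V=xD_2/K$, which obey $U+V=1$,
\begin{equation}
N_2=\int_0^1dx\int_{\kappa^2}^\infty\frac{dK}{K^2}
\left\langle\Lambda^2\,\frac{K+c-\bar xKU}{UV^2}\right\rangle ,
\label{N2LF}
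\end{equation}
where $\langle\cdots\rangle=\int dU(\cdots)/2\pi i$ is the sum of the residues
at $U\le0$. A single pole of the vertex takes the form
\begin{equation}
\frac1{R_{\alpha,\gamma}}=\frac{\tau}{K+\gamma\tau}\times
\begin{cases}(1-aV)^{-1},& \alpha<x,\\ (1-bU)^{-1},&\alpha\ge x,\end{cases}
\qquad
\tau=\tau_\alpha(x)=\min\Big(\frac x\alpha,\frac{\bar x}{\bar\alpha}\Big),
\end{equation}
with
\begin{equation}
a=\frac{x-\alpha}{x\bar\alpha}\,p,\qquad b=\frac{\alpha-x}{\alpha\bar x}\,p,
\qquad p=\frac K{K+\gamma\tau},\qquad 0\le a,b\le p\le1 . \label{ab}
\end{equation}
The light-front projection of the vertex is then
\begin{equation}
G(x,K)=\Big\langle\frac\Lambda{UV}\Big\rangle
=\int d\sigma\,\frac\tau{K+\gamma\tau}\equiv\int dG . \label{G}
\end{equation}
The two helicity components of the valence wave function are proportional to
$AG/K$ and $k_\perp G/K$, so that
\begin{equation}
\eta=\frac{N_{\rm val}}N,\qquad
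N_{\rm val}=\int_0^1dx\int_{\kappa^2}^\infty dK\,\frac{K+c}{K^2}\,G^2 .
\label{eta}
\end{equation}

Only three kinds of products $\Pi$ occur in $\Lambda^2$. With
$\Delta=a+b-ab$, their residues are
\begin{equation}
\begin{array}{c|cc}
\Pi&\langle\Pi/UV^2\rangle&\langle\Pi/V^2\rangle\\ \hline
(1-aV)^{-1}(1-a'V)^{-1}&1+a+a'&a+a'\\
(1-bU)^{-1}(1-b'U)^{-1}&1&0\\
(1-aV)^{-1}(1-bU)^{-1}&1+a(a+b)/\Delta&a^2/\Delta
\end{array}\label{res}
\end{equation}
The first line follows by closing the contour on $V=0$, the second from the
pole $U=0$, and the third from the poles $U=0$ and $V=1/a$. Let $G_<$ and
$G_>$ be the parts of (\ref{G}) with $\alpha<x$ and $\alpha\ge x$, and let
$H_<=\int a\,dG_<$, $H_>=\int b\,dG_>$ and $H=H_<+H_>$. Inserting (\ref{res})
in (\ref{N2LF}), we find
\begin{equation}
N_2-N_{\rm val}=\int dx\,dK\,\frac2{K^2}\left[(xK+c)\,G_<H_<
+\iint dG_<\,dG_>\,\frac{(xK+c)a^2+(K+c)ab}\Delta\right]. \label{X2}
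\end{equation}
This vanishes if the regulator acts only on the struck quark ($\alpha=1$),
which is why the $J^+$ form factor of~\cite{PMFT} is a pure valence overlap.
When one vertex is used for both currents, the average of (\ref{X2}) and its
mirror image gives the exact non-valence part:
\begin{align}
&N-N_{\rm val}=\int_0^1dx\int_{\kappa^2}^\infty dK\,\frac{KY_0+cY_1}{K^2},
\label{X}\\
&Y_0=xG_<H_<+\bar xG_>H_>
+\iint dG_<\,dG_>\,\frac{xa^2+2ab+\bar xb^2}\Delta,\nonumber\\
&Y_1=G_<H_<+G_>H_>+\iint dG_<\,dG_>\,\frac{(a+b)^2}\Delta .\nonumber
\end{align}

All terms in (\ref{X}) are non-negative, and $0<Y_0<Y_1$ for almost every $x$.
Since $a,b\le1$, we have $a+b\le2\Delta$, and therefore
\begin{equation}
\frac{(a+b)^2}\Delta=a+b+\frac{ab(a+b)}\Delta\le a+b+2ab . \label{key}
\end{equation}
We denote $-K\,\partial/\partial K$ by a dot. Then $\dot G=\int p\,dG$, and
(\ref{ab}) gives $H_<\le\dot G_<$, $H_>\le\dot G_>$ and $\dot G\le G$. Hence
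\begin{equation}
Y_1\le GH+2H_<H_>\le G\dot G+\tfrac12\dot G^2\le\tfrac32G^2 . \label{Y1}
\end{equation}
Comparing (\ref{X}) with (\ref{eta}), we obtain for every positive vertex and
all masses in the range (\ref{stab})
\begin{equation}
\boxed{\ \tfrac25<\eta<1\ }\label{main}
\end{equation}
Likewise, for each pair of poles and at each $(x,k_\perp)$, the integrands of
$N_1$ and $N_2$ lie between one and three times that of $N_{\rm val}$. So any
other convex combination of $N_1$ and $N_2$ would give $1/3\le\eta\le1$.

To see that $2/5$ is optimal, take $m_1=m_2=m$ and $\Lambda=1/D_1+1/D_2$, for
which $N_1=N_2$. Here $G_<=\bar x/K$, $G_>=x/K$ and $a=b=1$, so that
\begin{equation}
N_{\rm val}=\int_0^1dx\left[\frac1{2\kappa^4}+\frac c{3\kappa^6}\right],\qquad
N-N_{\rm val}=\int_0^1dx\left[\frac{2x\bar x}{\kappa^4}
+\frac{c\,(1+2x\bar x)}{3\kappa^6}\right]. \label{example}
\end{equation}
As $M\to2m$, the $\kappa^{-6}$ terms dominate and concentrate at $x=1/2$, and
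$\eta\to2/5$. The upper limit is approached in section 3.

In the chiral limit, $M=0$ and $m_1=m_2=m$, the lower bound is stronger. In
units with $m=1$, Eq.~(\ref{N2}) gives
\begin{equation}
N=\frac12\int\frac{d^4k}{i\pi^2}\,\Lambda^2\left[\frac1{D_2^2}+\frac2{D_1D_2}
+x\Big(\frac1{D_1^2}-\frac1{D_2^2}\Big)\right].
\end{equation}
This depends on $P$ only through $P^2=0$, so we may let $P\to0$. With
$D=1-k^2$, the last term becomes $4k^+(k\cdot P)/(P^+D^3)$, which averages to
$k^2/D^3$. After a Wick rotation,
\begin{equation}
N=\int_1^\infty\frac{dD}D\,w\,\Lambda_E^2,\qquad
w=\Big(1-\frac1D\Big)\Big(1+\frac1{2D}\Big),\qquad
\Lambda_E(D)=\int\frac{d\sigma}{D+\gamma}. \label{Nchi}
\end{equation}
For every $\alpha$, $\tau_\alpha(x)$ is uniformly distributed on $[0,1]$ when
$x$ is. The substitution $\tau=K/D$ then gives
\begin{equation}
g(K)\equiv\int_0^1dx\,G=K\int_K^\infty\frac{dD}{D^2}\,\Lambda_E(D),
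\qquad\mbox{so that}\quad\Lambda_E=g+\dot g . \label{g}
\end{equation}
As $0\le\dot g\le g$, we have $\Lambda_E^2\le g^2+3g\dot g$. Integrating by
parts in (\ref{Nchi}), with $w(1)=0$,
\begin{equation}
N\le\int_1^\infty\frac{dK}K\,g^2\Big[1+\frac1{4K}+\frac1{K^2}\Big].
\end{equation}
The bracket decreases with $K$, while $Kg$ does not decrease. The mean of the
bracket with weight $g^2/K$ is therefore at most its mean with weight
$K^{-3}$, which is $5/3$. Since $N_{\rm val}\ge\int dK\,g^2/K$ by the Schwarz
inequality,
\begin{equation}
\boxed{\ \eta\ge\tfrac35\ }\qquad(M=0,\ m_1=m_2). \label{chiral}
\end{equation}
Equality holds in the example (\ref{example}).

\section{VALENCE PROBABILITY OF THE KAON}

The vertices that attain the lower limits are singular on the quark mass
shells, unlike those used in fits. We now assume that all singularities lie at
or above a regulator mass $m_R>\max(m_1,m_2)$:
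\begin{equation}
\gamma\ge\gamma_0(\alpha)=m_R^2-\kappa^2(\alpha)
\quad\mbox{on the support of }\sigma . \label{gap}
\end{equation}
We rescale $\Lambda$ so that $d\nu=d\sigma/\gamma$ is a probability measure.
Then $G=\int d\nu\,(1-p)$ and $\dot G=\int d\nu\,p(1-p)$, and Jensen's
inequality gives $\dot G\le G(1-G)$. Let $y(x)=G(x,\kappa^2)$ be the value at
$k_\perp=0$, and let $t=K/\kappa^2$ and $r=c/\kappa^2$. Integrating the last
inequality from $t=1$,
\begin{equation}
\frac{1-G}G\le t\,\frac{1-y}y . \label{Glow}
\end{equation}
This bounds $G$ from below, and hence the two terms of $N_{\rm val}$:
\begin{align}
\int_1^\infty\frac{dt}t\,G^2&\ge n_0(y)=-\ln(1-y)-y,\nonumber\\
\int_1^\infty\frac{dt}{t^2}\,G^2&\ge n_1(y)=2-y+2\,\frac{1-y}y\ln(1-y)
=\sum_{j\ge2}\frac{2y^j}{j(j+1)} . \label{n01}
\end{align}

To bound $Y_0$ we put $\zeta=1-x\bar x$ and use
$xa^2+2ab+\bar xb^2=\zeta(a+b)^2-(\bar xa-xb)^2$ together with (\ref{key}):
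\begin{equation}
Y_0\le xG_<\dot G_<+\bar xG_>\dot G_>+\zeta\,(G_<\dot G_>+G_>\dot G_<)
+\tfrac12\zeta\,\dot G^2 .
\end{equation}
The first three terms are total derivatives in $\ln K$. They integrate to
$\frac12(\zeta y^2-\bar x^2y_<^2-x^2y_>^2)$, where $y_<+y_>=y$ are the values
of $G_<$ and $G_>$ at $t=1$. For the last term,
$\int\dot G^2dt/t=\int_0^y\dot G\,dG\le y^2/2-y^3/3$. Maximizing over the
splitting of $y$,
\begin{equation}
\int_1^\infty\frac{dt}t\,Y_0\le
\frac{y^2}2\Big[\zeta-\frac{x^2\bar x^2}{x^2+\bar x^2}\Big]
+\frac\zeta2\Big(\frac{y^2}2-\frac{y^3}3\Big)
\le\frac{y^2}2-\frac{y^3}8+\delta(x). \label{Y0b}
\end{equation}
In the second step we subtracted the values of the two coefficients at
$x=1/2$, where they are smallest, and set $y=1$ in the remainder. Thus
\begin{equation}
\delta(x)=\frac12\Big[\zeta-\frac{x^2\bar x^2}{x^2+\bar x^2}\Big]-\frac5{16}
+\frac{\zeta-3/4}{12},\qquad
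\int_0^1dx\,\delta=\frac5{18}-\frac\pi{16}<0.0815 .
\end{equation}
For $Y_1$ we use (\ref{Y1}) and integrate $G\dot G$ by parts. From
(\ref{Glow}), $\dot G/t\le G^2(1-y)/y$, so that
$\int\dot G^2dt/t^2=\int_0^y(\dot G/t)\,dG\le y^2(1-y)/3$. This gives
\begin{equation}
\int_1^\infty\frac{dt}{t^2}\,Y_1\le\frac{y^2(4-y)}6
-\frac12\int_1^\infty\frac{dt}{t^2}\,G^2 . \label{Y1b}
\end{equation}
From (\ref{n01}), (\ref{Y0b}) and (\ref{Y1b}), for any $\epsilon>0$,
\begin{align}
&(1+\epsilon)N_{\rm val}-N\ge\int_0^1dx\,\big[h_0(y)+r\,h_1(y)-\delta\big],
\label{crit}\\
&h_0=\epsilon\,n_0-\frac{y^2}2+\frac{y^3}8,\qquad
h_1=\Big(\epsilon+\frac12\Big)n_1-\frac{y^2(4-y)}6 .\nonumber
\end{align}
When the right-hand side is positive, $\eta>1/(1+\epsilon)$. For
$m_R\to\infty$ we have $y\to1$ and $n_0\to\infty$ at each $0<x<1$, uniformly
in the vertex. So $\eta\to1$, and the upper limit in (\ref{main}) is optimal
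for all masses.

We now take the parameters of the form factor calculation in~\cite{PMFT}:
$m_1=220$~MeV, $m_2=419$~MeV and $m_R=946$~MeV, with $M=494$~MeV. In GeV
units, $\tilde M^2=0.204435$, $\kappa_0^2>0.0344$, $\gamma_0>0.7193$ and
$\int_0^1r\,dx>0.654$. We choose $\epsilon=3/7$. Both $h_0''$ and $h_1''$
increase with $y$, so each function is first concave and then convex. A
tangent drawn in the convex part lies below the function on all of $[0,1)$ if
it does so at $y=0$. The tangents at $y=3/4$ for $h_0$ and at $y=5/6$ for
$h_1$ meet these conditions, and give
\begin{equation}
h_0\ge0.2308-0.7467\,(1-y),\qquad h_1\ge0.1964-0.8707\,(1-y). \label{tang}
\end{equation}

It remains to bound the integrals of
$1-y=\int d\nu\,\kappa^2/(\kappa^2+\gamma\tau)$ and of $r(1-y)$. Both are
linear in $\nu$, so it is enough to consider one pole, with
$\gamma=\gamma_0(\alpha)$. We substitute $x=\alpha\tau$ for $x<\alpha$ and
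$x=1-\bar\alpha\tau$ for $x>\alpha$. By concavity in $\rho=\kappa^2/\gamma$,
\begin{equation}
\frac\rho{\rho+\tau}\le\frac{1/81+\rho\tau}{(\tau+1/9)^2}. \label{conc}
\end{equation}
The two branches combine through the identity
\begin{equation}
\alpha\kappa^2(\alpha\tau)+\bar\alpha\kappa^2(1-\bar\alpha\tau)
=\alpha\kappa^2(\tau)+\bar\alpha\kappa^2(\bar\tau)
+\alpha\bar\alpha M^2\tau(2-3\tau).
\end{equation}
The integrals $\int_0^1d\tau\,\tau^j/(\tau+1/9)^2$ for $j=0,1,2,3$ are
$\frac{81}{10}$, $\ln10-\frac9{10}$, $\frac{11}{10}-\frac29\ln10$ and
$\frac4{15}+\frac1{27}\ln10$. With them, (\ref{conc}) gives
\begin{equation}
\int_0^1dx\,(1-y)\le\frac1{10}+\max_\alpha
\frac{0.11375\,\bar\alpha+0.08502\,\alpha+0.02948\,\alpha\bar\alpha}
{0.8465\,\bar\alpha+0.7193\,\alpha+0.2440\,\alpha\bar\alpha}<0.2344 ,
\label{I0}
\end{equation}
where the fraction is bounded term by term. In
$r(1-y)=\tilde M^2x\bar x/(\kappa^2+\gamma\tau)$ we replace $\kappa^2$ and
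$\gamma$ by their lower bounds. The same substitution turns $x\bar x\,dx$ into
$[\tau\bar\tau-\alpha\bar\alpha\,\tau(2-3\tau)]\,d\tau$. The function
$\tau(2-3\tau)$ has zero integral and changes sign once, from positive to
negative, so its integral against a decreasing weight is positive. Hence
\begin{equation}
\int_0^1dx\,r\,(1-y)\le\tilde M^2\int_0^1
\frac{\tau\bar\tau\,d\tau}{0.0344+0.7193\,\tau}<0.1118 . \label{I1}
\end{equation}
By (\ref{tang}), (\ref{I0}) and (\ref{I1}), the right-hand side of
(\ref{crit}) exceeds
\[
0.2308-0.7467\times0.2344+0.1964\times0.654-0.8707\times0.1118-0.0815>0.005 .
\]
Therefore, for these masses and every positive vertex that obeys (\ref{gap}),
\begin{equation}
\boxed{\ \eta_K>0.7\ }\label{kaon}
\end{equation}
The decay constant has not been used. We do not claim that $0.7$ is optimal.

\section{WEAK DECAY CONSTANT}

In the convention $f_\pi\approx92$~MeV, the axial current gives
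$\sqrt2f=(N_c/4\pi^2)\,{\cal F}$ for a vertex normalized to
$N_cN/8\pi^2=1$. With $N_c=3$ and arbitrary normalization,
\begin{equation}
f^2=\frac3{4\pi^2}\frac{{\cal F}^2}N,\qquad
{\cal F}=\int\frac{d^4k}{i\pi^2}\frac{A\,\Lambda}{D_1D_2},\qquad
A\int_{\kappa^2}^\infty dK\,\frac GK={\cal F}\,\phi(x), \label{f}
\end{equation}
where $\phi$ is the distribution amplitude, with $\int_0^1\phi\,dx=1$. The
scalar part of the wave function can be written as
\begin{equation}
\frac GK=\int d\sigma\int_0^1d\xi\,\frac\tau{(K+\xi\gamma\tau)^2}.
\end{equation}
At fixed $x$ it is thus a positive superposition of the dipoles
$u_\ell=\ell/(k_\perp^2+\ell)^2$ with $\ell\ge\kappa^2$, which obey
\begin{equation}
\int_0^\infty dk_\perp^2\,u_\ell=1,\qquad
\int_0^\infty dk_\perp^2\,(A^2+k_\perp^2)\,u_\ell^2
=\frac16+\frac{A^2}{3\ell}\le\frac16+\frac{A^2}{3\kappa^2}.
\end{equation}
The total weight of the superposition is ${\cal F}\phi/A$. The triangle
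inequality for the norm in (\ref{eta}), combined with (\ref{f}), gives
\begin{equation}
\boxed{\ \eta\le\frac{4\pi^2}3\,f^2\int_0^1dx\,\phi^2(x)
\left[\frac1{6A^2(x)}+\frac1{3\kappa^2(x)}\right]\ }\label{upper}
\end{equation}
Equality holds for every vertex supported on $\gamma=0$, so the bound is
optimal for all masses.

In the chiral limit there is also a bound that involves neither $\eta$ nor
$\phi$. With $m=1$ and $v=1-1/D$, Eq.~(\ref{g}) gives
${\cal F}=\int_1^\infty v\Lambda_E\,dD/D$. Since $D\Lambda_E$ does not
decrease, the part of this integral above $D$ is at least
$\Lambda_E(D)\,(1-1/2D)$. Hence
${\cal F}^2\ge\int_1^\infty v\,(2-1/D)\Lambda_E^2\,dD/D$, and with
(\ref{Nchi}),
\begin{equation}
{\cal F}^2-\frac65N\ge\frac45\int_1^\infty\frac{dD}{D^3}
\Big(1-\frac1D\Big)\Big(1-\frac2D\Big)(D\Lambda_E)^2\ge0 .
\end{equation}
The last integral vanishes for constant $D\Lambda_E$, and its integrand
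changes sign once, from negative to positive. Restoring the mass,
\begin{equation}
f\ge\frac{3m}{\sqrt{10}\,\pi}\qquad(M=0,\ m_1=m_2=m), \label{fchi}
\end{equation}
with equality when $\sigma$ is supported on $\gamma=0$. For $f=92$~MeV this
requires $m<305$~MeV.

The decay constant does not determine $\eta$. Consider the pole
$\Lambda_L=\gamma/R_{1/2,\gamma}$ with $\gamma=e^L$. It has
${\cal F}=L\int A\,dx+O(1)$ and $N_{\rm val}=O(L)$. Adding $(z/L)\Lambda_L$ to
any vertex, with $z>0$ fixed, raises ${\cal F}$ by $z\int A\,dx+o(1)$. By the
Schwarz inequality it changes $N_{\rm val}$ by only $O(L^{-1/2})$. By the
remark after (\ref{main}), it changes $N$ by at most three times as much. So
$f$ can be raised to any larger value with an arbitrarily small change in
$\eta$. For example, in the chiral limit the vertices $1/D_1+1/D_2$ and
$1/(D_1+D_2)$ both saturate (\ref{fchi}), and they have $\eta=3/5$ and
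$\eta=4/5$. For any $m<304$~MeV, probabilities arbitrarily close to either
value are compatible with $f=92$~MeV.

The estimate $\eta\approx0.8$ of~\cite{PMFT} was made with $m_1=384$~MeV and
$m_2=508$~MeV. For these masses $\kappa_0^2>0.1292$~GeV$^2$ and $A\ge m_1$.
With the present value $f_K=110.1$~MeV~\cite{PDG} (113~MeV was used
in~\cite{PMFT}), Eq.~(\ref{upper}) gives
\begin{equation}
\eta_K\le0.592\int_0^1dx\,\phi^2 .
\end{equation}
For $\phi=6x\bar x$ this is below $0.72$. Any concave, non-negative $\phi$ of
unit integral obeys $\int\phi^2dx\le4/3$~\cite{Favard}, and then
$\eta_K<0.79$. With these masses, a positive vertex can reach 80\% only with a
non-concave distribution amplitude. This does not contradict~\cite{PMFT},
whose dynamical wave function is not built from a vertex of the form
(\ref{vertex}). The results are collected in Table~\ref{tab}.

\begin{table}[ht]
\caption{Bounds on the valence probability for positive vertices. Masses and
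decay constants are in MeV. In the last two lines $M=494$.}
\begin{center}
\begin{tabular}{c|c|cc}
\hline\hline
masses & further input & bound & optimal\\ \hline\hline
any, obeying (\ref{stab}) & none & $2/5<\eta<1$ & yes\\
$M=0$, $m_1=m_2$ & none & $3/5\le\eta<1$ & yes\\
any, obeying (\ref{stab}) & $f$, $\phi$ & Eq.~(\ref{upper}) & yes\\ \hline
$m_1=220$, $m_2=419$ & $m_R\ge946$ & $\eta>0.7$ & not claimed\\
$m_1=384$, $m_2=508$ & $f_K=110.1$, $\phi$ concave & $\eta<0.79$ & not claimed\\
\hline\hline
\end{tabular}
\end{center}
\label{tab}
\end{table}

\section{A QCD INSPIRED MODEL}

Positive vertices also arise dynamically. A covariant counterpart of the model
of~\cite{PMFT,FP} contains the exchange of a gluon of mass $\mu$ and a
separable interaction. The latter has a positive form factor $\Lambda_s$, here
a finite sum of poles, and its strength is adjusted to the mass $M$. We use
the Feynman gauge and keep only the $\gamma^5$ part of the vertex. Up to
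normalization,
\begin{equation}
\Lambda=\Lambda_s+\lambda\,{\cal K}\Lambda,\qquad
({\cal K}\Lambda)(k)=\int\frac{d^4k'}{i\pi^2}\,
\frac{\Lambda(k')}{\mu^2-(k-k')^2}\,
\frac{\tilde M^2+D_1'+D_2'}{D_1'D_2'}, \label{BS}
\end{equation}
with $\lambda=2\alpha_s/3\pi$. We apply the kernel to one pole with Feynman
parameters, as is usual in the Nakanishi method~\cite{Nak,KW}. With
$\tau=\tau_\alpha(\beta)$,
\begin{align}
\frac{\tilde M^2}{D_1D_2R_{\alpha,\gamma}}
&=\frac{2\tilde M^2}\gamma\int_0^1d\beta\int_0^{\gamma\tau}
\frac{d\gamma'}{R_{\beta,\gamma'}^3}
=\frac{\tilde M^2}\gamma\int_0^1d\beta
\left[\frac1{R_{\beta,0}^2}-\frac1{R_{\beta,\gamma\tau}^2}\right],
\label{F1}\\
\frac{D_1+D_2}{D_1D_2R_{\alpha,\gamma}}
&=\int_0^1d\beta\,\Big|\frac{d\tau}{d\beta}\Big|\,
\frac1{R_{\beta,\gamma\tau}^2},\qquad \Big|\frac{d\tau}{d\beta}\Big|\ge1 .
\label{F2}
\end{align}
The cases $\gamma=0$ and $\alpha=0,1$ follow as limits. With
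$\ell=\kappa^2(\beta)+\gamma'$, the loop integral in (\ref{BS}) acts as
\begin{align}
\frac1{R_{\beta,\gamma'}^2}&\ \longrightarrow\
\int_0^1\frac{d\xi}{\bar\xi}\,\frac1{R_{\beta,\gamma''}},\qquad
\kappa^2(\beta)+\gamma''=\frac\ell{\bar\xi}+\frac{\mu^2}\xi
\ge(\sqrt\ell+\mu)^2,\label{L2}\\
\frac1{R_{\beta,\gamma'}^3}&\ \longrightarrow\
\frac1{2\ell\,R_{\beta,\gamma'}}\qquad(\mu=0).\label{L3}
\end{align}
For $\mu=0$ we use the first form of (\ref{F1}), and all weights are positive.
For $\mu>0$ we use the second form. Its negative term is outweighed by
(\ref{F2}) when $\gamma\ge\tilde M^2$, and (\ref{L2}) preserves this condition
if $\mu^2+2\mu\kappa_0\ge\tilde M^2$. In the massive case we assume both this
inequality and $\gamma\ge\tilde M^2$ in $\Lambda_s$. In either case, every
term of the series $\Lambda=\sum_n\lambda^n{\cal K}^n\Lambda_s$ has a positive
weight.

For the convergence we use the norm
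$\|\Lambda\|=\int d\sigma\,(\kappa_0^2+\gamma)^{-1/2}$. In (\ref{L2}) one has
$\kappa_0^2+\gamma''\ge(\kappa_0^2+\gamma')/\bar\xi$, so its right-hand side
has norm at most $2(\kappa_0^2+\gamma')^{-1/2}$. The contribution of
(\ref{F2}) is then at most
$4\int_0^1d\tau\,(\kappa_0^2+\gamma\tau)^{-1/2}\le8(\kappa_0^2+\gamma)^{-1/2}$.
That of (\ref{F1}) is at most
$(\tilde M^2/\gamma)\int_0^\gamma d\gamma'\,(\kappa_0^2+\gamma')^{-3/2}$ for
$\mu=0$, and at most $2\tilde M^2/\gamma\kappa_0$ for $\mu>0$. Neither exceeds
$(2+\tilde M^2/\kappa_0^2)(\kappa_0^2+\gamma)^{-1/2}$. Hence
\begin{equation}
\|{\cal K}\Lambda\|\le\big(10+\tilde M^2/\kappa_0^2\big)\,\|\Lambda\| ,
\end{equation}
and the series converges at least for
$\lambda<(10+\tilde M^2/\kappa_0^2)^{-1}$. Whenever it converges in this norm,
its sum is a positive vertex, and (\ref{main}) and (\ref{upper}) apply to it,
with $N$ computed in the impulse approximation.

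For the kaon masses of section 3, convergence is guaranteed for
$\alpha_s<0.29$, and the condition on a massive gluon holds for
$\mu\ge0.31$~GeV. If $\mu\ge0.77$~GeV and $\Lambda_s$ obeys (\ref{gap}), then
by (\ref{L2}) so does the solution, and $\eta_K>0.7$.

\section{CONCLUSIONS}

We have replaced the single-model estimate of the kaon valence probability by
bounds that hold for all positive covariant vertices. The e.m. current alone
confines $\eta$ to the optimal interval $2/5<\eta<1$, and to $3/5\le\eta<1$ in
the chiral limit. With the quark and regulator masses fitted to the kaon
radius in~\cite{PMFT}, it forces $\eta>0.7$, whatever the shape of the vertex.
The weak decay constant gives the optimal upper bound (\ref{upper}), but a
value of $\eta$ inferred from it depends on the assumed high-momentum tail of
the wave function. The derivations assume constant quark masses, a pure
$\gamma^5$ vertex and a positive spectral weight. Bethe-Salpeter solutions
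with all four Dirac structures, such as that of~\cite{dePaula}, are not
covered, although the probability found there lies within our bounds.

\end{document}
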